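# The Complexity of Bisimilarity between Pushdown Processes and Context-Free Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate strong bisimilarity between an arbitrary pushdown process and a context-free (BPA) process. To our knowledge, the only upper bound available so far was the Ackermannian one that holds for two pushdown processes. We give a sound and complete cyclic proof procedure that decides the problem in doubly exponential time. When the context-free process is normed, we prove that the problem is PSPACE-complete, hence no harder than comparing a pushdown process with a finite system. Neither result restricts the pushdown process, which may be given by any first-order grammar.

**ACM Computing Classification System:** Theory of computation, Formal languages and automata theory; Theory of computation, Logic and verification

## 1. Introduction

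Pushdown processes are the standard model of sequential programs with recursive procedures, and strong bisimilarity is a standard way of comparing such a program with its specification. Pushdown processes with one control state are called *context-free*, or *BPA*, processes. They can specify nested behaviors that no finite system describes. For instance, the rules
$$X\xrightarrow{a}XX\qquad\qquad X\xrightarrow{b}\varepsilon$$
define a process that must answer every call $a$ by a return $b$, and then return once more, in order to terminate. A BPA process is *normed* if, as here, each of its variables is able to terminate.

Bisimilarity of two pushdown processes is decidable [14]. However, it is nonelementary, even when both processes are normed [1], and Ackermann-complete in general [10, 15]. Much better bounds are known in two situations.

- If *both* processes are context-free, the problem is in 2-EXPTIME [2, 7] and EXPTIME-hard [11]. It is polynomial in the normed case [6].
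- If one process is arbitrary and the other is *finite*, the problem is PSPACE-complete [12, 13].

The natural common generalization compares an arbitrary pushdown process with a context-free one. Its counterpart for deterministic languages was shown decidable in 1979 [5]. For bisimilarity, we know of no upper bound better than the general one of [10].

We show that this problem is in 2-EXPTIME (Theorem 5.9), and that it is PSPACE-complete when the context-free process is normed (Theorem 6.9). Thus the nonelementary lower bounds require control states on both sides. The second result is tight. The first leaves a gap of one exponential, which we do not close.

Pushdown processes will be written as first-order terms, as in [8, 10]. The following rules illustrate the difficulty:
$$\begin{array}{ll}A(x)\xrightarrow{a}B\big(A(x),A(A(A(x)))\big)\qquad&B(x,y)\xrightarrow{a}y\\ A(x)\xrightarrow{b}x&B(x,y)\xrightarrow{b}x\end{array}$$
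The symbol $A$ behaves like $X$ above. In contrast, $B(x,y)$ behaves like $X$ followed by $x$ only if $y$ behaves like $XX$ followed by $x$. A decision procedure must keep track of such relations between arguments. The general algorithm of [10] eliminates arguments one at a time, and the terms grow at each elimination. We instead express all the arguments over one context-free stack, and prove that only a bounded amount of information about this stack matters.

Several ingredients come from earlier work.

- Proofs that justify themselves up to congruence are due to Caucal [3], and we compute them by successive deletions as in [6].
- Replacing the arguments of one process by derivatives of the other is the *balancing* step of [8, 14].
- For two BPA processes, it is known that a common suffix either can be cancelled or is periodic [4], with a period of exponential size [7]. Lemma 5.5 plays this role when one process is arbitrary.
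- The normed case uses unique decomposition into primes [6], and adapts the criterion of [9, 12] for comparing a process with a finite system.

The main new steps are Lemma 5.5 and the compression result of Lemma 6.4.

Section 2 fixes the definitions and Section 3 gives the lower bounds. Section 4 presents the proof procedure, whose soundness, completeness and complexity are established in Section 5. Section 6 treats normed processes, and Section 7 concludes.

## 2. Definitions

### 2.1. Syntax

Terms are built from variables and from a finite set of *nonterminals*, each with an arity. A term may be infinite, but it must have finitely many distinct subterms. Their number is its *size*, and terms are represented as graphs with one node per subterm. A term is *closed* if it contains no variable.

We write $E[t_1,\dots,t_m]$, or $E[\vec t\,]$, for the result of replacing each $x_i$ by $t_i$ in $E$. We write $E[t]$ when the only variable is $x$.

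A *first-order grammar* is a finite set of rules $A(x_1,\dots,x_m)\xrightarrow{a}E$, where $a$ is an action and $E$ is a finite term with variables among $x_1,\dots,x_m$. There is always a constant $\bot$ with no rule.

Pushdown automata translate into such grammars in polynomial time. If the control states are $q_1,\dots,q_k$, let
$$T(q_i\varepsilon)=x_i,\qquad T(pZ\gamma)=[pZ]\big(T(q_1\gamma),\dots,T(q_k\gamma)\big).$$
A rule $pZ\xrightarrow{a}q\gamma$ becomes $[pZ](\vec x)\xrightarrow{a}T(q\gamma)$. A configuration $p\gamma$ becomes $T(p\gamma)$, with all variables replaced by a constant that has no rule.

A *BPA system* is a finite set of rules $X\xrightarrow{a}Y_1\cdots Y_k$ with $k\ge0$. We view its variables as unary nonterminals, read the rule as $X(x)\xrightarrow{a}Y_1(\cdots Y_k(x))$, and identify the process $X_1\cdots X_k$ with the term $X_1(\cdots X_k(\bot))$. The system is *normed* if each of its variables can reach the empty process.

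### 2.2. Semantics

Every rule $A(\vec x)\xrightarrow{a}E$ induces the transitions $A(\vec t\,)\xrightarrow{a}E[\vec t\,]$. Variables have no transitions.

A relation $R$ *answers the moves* of a pair $(s,t)$ if for every $s\xrightarrow{a}s'$ there is $t\xrightarrow{a}t'$ with $s'\,R\,t'$, and conversely. On closed terms, $\sim_0$ is the full relation, and $s\sim_{e+1}t$ holds if $\sim_e$ answers the moves of $(s,t)$. As branching is finite, *bisimilarity* $\sim$ is the intersection of these equivalences. If $s\sim t$, every path from $s$ has an *answer*: a path from $t$ with the same actions that goes through bisimilar terms.

An *instance* consists of a grammar with a closed term $s_0$, and of a BPA system with a process $\alpha_0$. The question is whether $s_0\sim\alpha_0$. The two systems share no nonterminal other than $\bot$, and we merge them into one grammar.

An *$(A,i)$-sink path* is a path from $A(\vec x)$ to $x_i$. The existence and the minimal length of such paths are computable in polynomial time by the usual fixpoint algorithm. If there is no $(A,i)$-sink path, the $i$-th argument of $A$ can be erased everywhere without affecting bisimilarity or the other sink paths. We may therefore make the following assumption.

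**Assumption 2.1.** There is an $(A,i)$-sink path for every nonterminal $A$ and every argument position $i$ of $A$.

Consequently, every subterm of a term is reachable from it. The erasure turns the BPA variables that cannot terminate into constants.

We call *letters* the BPA variables and $\bot$. A *word* is a finite term built from letters and possibly the variable $x$. It is *open* if it contains $x$. A *prefix* is a finite sequence $\mu$ of unary letters, and $\mu t$ denotes its application to $t$. A transition removes at most one letter from a word. Hence every path of length at most $|\mu|$ from $\mu t$ is an instance of a path from $\mu x$.

Let $n\ge2$ bound the number of nonterminals, the sum of their arities, the sizes of the right-hand sides, and the sizes of $s_0$ and $\alpha_0$. A transition increases the size of a term by at most $n$. Let $d\ge1$ be the least bound on the lengths of the shortest sink paths.

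**Proposition 2.2.** We have $d\le(n+1)^n$. A term on a shortest sink path has at most $n^2$ non-variable subterms. A term on a shortest path from $t$ to a given variable has at most $n^2$ more non-variable subterms than $t$.

*Proof.* A path from $t$ to a variable follows a branch of $t$. It consists of segments from a subterm $B(\vec u)$ to some $u_j$, each of which is an instance of a $(B,j)$-sink path. If the path is shortest, so are these sink paths.

Order the pairs $(A,i)$ by the length of their shortest sink paths. The path of the $k$-th pair makes one step to a right-hand side, followed by at most $n$ segments that belong to earlier pairs. By induction, its length is at most $(n+1)^k$ and its terms have at most $kn$ non-variable subterms. Since $k\le n$, the three claims follow. ∎

**Proposition 2.3.**

1. If $t_i\sim_e u_i$ for all $i$, then $E[\vec t\,]\sim_eE[\vec u]$. If moreover $E$ is not a variable, then $E[\vec t\,]\sim_{e+1}E[\vec u]$.
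2. Let $G_1,\dots,G_m$ be non-variable terms over $x_1,\dots,x_m$. There are closed terms $H_i$ with $H_i=G_i[\vec H]$, which together have no more subterms than the $G_i$ have non-variable subterms. If $t_i\sim G_i[\vec t\,]$ for all $i$, then $t_i\sim H_i$ for all $i$.

*Proof.* If $E$ is not a variable, the moves of $E[\vec t\,]$ are the instances of the moves of $E$. This gives Item 1 by induction on $e$. For Item 2, redirect the edges that enter $x_i$ to the root of $G_i$. Then $t_i\sim_eH_i$ follows from Item 1, by induction on $e$. ∎

## 3. Lower Bounds

Both bounds follow from known results.

**Proposition 3.1.** The problem is EXPTIME-hard. It is PSPACE-hard for normed BPA systems.

*Proof.* The first claim already holds for two BPA processes [11].

For the second, we reduce from bisimilarity between a pushdown process and a finite system, which is PSPACE-hard [13]. Translate the pushdown process as in Section 2.1, using a constant other than $\bot$ for the empty stack. View each transition $f\xrightarrow{a}g$ of the finite system as a BPA rule. Take a new action $c$. Add $f\xrightarrow{c}\varepsilon$ for every state $f$, and $A(\vec x)\xrightarrow{c}\bot$ for every nonterminal $A$ of the translation.

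Each state of the two original systems gains exactly one move, labeled $c$ and leading to $\bot$. Bisimilarity between these states is therefore unchanged, and the BPA system is now normed. ∎

## 4. Proof Procedure

In Sections 4 and 5 we add a constant letter $\#$, with the single rule $\#\xrightarrow{\sharp}\#$ for a new action $\sharp$. It stands for an unknown stack. We use the following bounds, all polynomial in $n$ and $d$:
$$\ell=2nd,\qquad\kappa=4n^3d^2,\qquad\Delta=d+n+nd(3\kappa+n),\qquad N=2n(\Delta+3\kappa).$$

### 4.1. Inference Rules

An *equation* $s\doteq t$ is a pair of closed terms. The inference rules are reflexivity, symmetry and transitivity, together with congruence and instantiation:
$$\frac{s_1\doteq t_1\quad\cdots\quad s_m\doteq t_m}{A(\vec s\,)\doteq A(\vec t\,)}\qquad\qquad\frac{s\doteq t}{s\{\#\leftarrow u\}\doteq t\{\#\leftarrow u\}}$$
Here $u$ is any closed term. We write $R\vdash s\doteq t$ if the equation can be derived from the set $R$ using only terms of size at most $N$.

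### 4.2. Cyclic Proofs

**Definition 4.1.** An equation is *justified by* $R$ if the equations derivable from $R$ answer its moves. A *cyclic proof* is a set $R$ of equations between terms of size at most $3\kappa$, each of which is justified by $R$.

**Example 4.2.** With the rules of the introduction, the equations $A(\#)\doteq X\#$ and $B(\#,XX\#)\doteq X\#$ form a cyclic proof. Only the $a$-moves of the first equation lead to distinct terms. Instances of the first equation give
$$B\big(A(\#),A(A(A(\#)))\big)\doteq B(X\#,XXX\#),$$
and an instance of the second gives $B(X\#,XXX\#)\doteq XX\#$.

The procedure starts from all the equations between closed terms of size at most $3\kappa$. It repeatedly deletes an equation that is not justified by the current set. It accepts if $s_0\doteq\alpha_0$ is never deleted. Since $\vdash$ is monotone in $R$, the final set is the greatest cyclic proof.

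## 5. Properties of the Proof Procedure

### 5.1. Soundness

**Theorem 5.1.** If $s\doteq t$ belongs to a cyclic proof, then $s\sim t$.

*Proof.* We first check that every inference rule preserves $\sim_e$. By Proposition 2.3, only instantiation needs an argument, and we use induction on $e$. Let $s\sim_{e+1}t$. If one of these terms is $\#$, so is the other, because of the action $\sharp$. Otherwise their roots have rules that do not mention $\#$. The moves of the instances are then the instances of the moves, and the induction hypothesis applies.

Now let $R$ be a cyclic proof. If $R\subseteq{\sim_e}$, then all derivable equations lie in $\sim_e$, and thus $R\subseteq{\sim_{e+1}}$. Hence $R\subseteq{\sim}$. ∎

### 5.2. Completeness

We begin with the equations that relate one nonterminal to the top of a context-free stack.

**Definition 5.2.** A *schema* is a pair $K=(A(\gamma_1,\dots,\gamma_m),\ \beta x)$ not containing $\#$, where $\beta$ is a prefix with $1\le|\beta|\le d$ and the $\gamma_i$ are open or closed words of size at most $\ell$. We write $K[t]$ for the equation obtained by replacing $x$ with $t$.

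The schema *holds at* $t$ if the two sides of $K[t]$ are bisimilar, and *$e$-holds at* $t$ if they are related by $\sim_e$. It is *generic* if it holds at $\#$.

A word reached from $\beta x$ in at most $d$ steps has size at most $d+1+nd\le\ell$, so it can serve as one of the $\gamma_i$.

A schema may hold at a particular stack without being generic. With $Y\xrightarrow{c}\varepsilon$ and $U\xrightarrow{c}U$, the schema $(Y(Yx),Yx)$ holds at $U$ but not at $\#$. We will show that such exceptional stacks have short descriptions.

**Definition 5.3.** A term is *small* if it is closed and has size at most $\kappa$. A closed word $w$ is *anchored* if $\mu w$ is bisimilar to a small term for some prefix $\mu$.

The next lemma breaks an equation into schemas, provided the stack is not bisimilar to a small term.

**Lemma 5.4.** Let $u,g$ be closed terms and $e\in\mathbb N$. Assume that $u$ is not bisimilar to a small term, and that for every prefix $\mu$, each schema that holds at $\mu u$ also $e$-holds at $\mu g$.

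Let $E$ be a finite term over $x$ of size at most $3n^2d$, and let $\nu$ be a word with $\mathrm{size}(\nu)+nd\cdot\mathrm{height}(E)\le\kappa$, neither containing $\#$. If $E[u]\sim\nu[u]$, then $E[g]\sim_e\nu[g]$.

*Proof.* By Proposition 2.3(2) and the assumption on $u$:

$(\dagger)$ there is no non-variable term $F$ over $x$ of size at most $\kappa$ with $u\sim F[u]$.

We use induction on the height of $E$, and distinguish three cases.

*The word $\nu$ is closed.* If $E$ contained $x$, then $E[u]$ would reach $u$ in at most $d\cdot\mathrm{height}(E)$ steps. The answer from $\nu$ would end in a small word bisimilar to $u$, which is impossible. Thus $E$ is closed and $E[g]=E\sim\nu=\nu[g]$.

*The word $\nu$ is open and $E=x$.* Then $\nu=x$ by $(\dagger)$, and the claim is trivial.

*The word $\nu$ is open and $E=A(E_1,\dots,E_m)$.* Then $\nu\ne x$ by $(\dagger)$. For each $i$, a shortest sink path leads from $E[u]$ to $E_i[u]$. Before its end, it visits only terms $F[u]$ where $F$ is not a variable and has size at most $3n^2d+nd\le\kappa$.

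Consider an answer from $\nu[u]$. It is an instance of a path from $\nu$ for as long as that path has not reached $x$. By $(\dagger)$, it cannot reach $x$ before the end. Hence $\nu$ reaches, in at most $d$ steps, a word $\nu_i$ with $E_i[u]\sim\nu_i[u]$. The pair $(E_i,\nu_i)$ satisfies the size conditions, so $E_i[g]\sim_e\nu_i[g]$ by induction.

Write $\nu=\beta\mu x$, where $\beta$ consists of the first $d$ letters of $\nu$, or of all of them if there are fewer. The paths above are instances of paths from $\beta x$, so $\nu_i=\gamma_i[\mu x]$ for words $\gamma_i$ of size at most $\ell$. The schema $(A(\vec\gamma),\beta x)$ holds at $\mu u$, since $A(\nu_1[u],\dots,\nu_m[u])\sim E[u]\sim\nu[u]$. It therefore $e$-holds at $\mu g$, and
$$E[g]\sim_eA(\nu_1[g],\dots,\nu_m[g])\sim_e\nu[g].\qquad∎$$

**Lemma 5.5.** Let $w$ be a closed word.

1. If $w$ is anchored, then $\mu w$ is bisimilar to a small term for some $\mu$ with $|\mu|\le d$.
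2. If $w$ is not anchored, then every schema that holds at $w$ is generic.

*Proof.* Assume that no $\mu w$ with $|\mu|\le d$ is bisimilar to a small term. It suffices to show that $w$ is not anchored and that all the schemas holding at $w$ are generic. Fix a closed term $g$. We prove the following by induction on $e$, for all prefixes $\mu$:

- $(C_e)$: every schema that holds at $\mu w$ also $e$-holds at $\mu g$;
- $(Z_e)$: if $\Theta$ is small and $\Theta\sim\mu w$, then $\Theta\sim_e\mu g$.

Both statements are trivial for $e=0$.

*Proof of $(C_{e+1})$.* Let $K$ hold at $u=\mu w$. Suppose first that $u\sim\Theta$ for a small $\Theta$. Then $K$ holds at $\Theta$, and $\Theta\sim_e\mu g$ by $(Z_e)$. Neither side of $K$ is a variable, so $K$ $(e+1)$-holds at $\mu g$ by Proposition 2.3(1).

Otherwise, by $(C_e)$, the assumptions of Lemma 5.4 hold for $u$ and $\mu g$. A move of one side of $K[u]$ and its answer are instances of moves of the two sides of $K$. They yield a pair $(E,\nu)$ with $E[u]\sim\nu[u]$, where
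$$\mathrm{size}(E)\le1+n\ell+n\le3n^2d,\qquad\mathrm{size}(\nu)\le\ell.$$
As $\ell+nd\cdot3n^2d\le\kappa$, Lemma 5.4 gives $E[\mu g]\sim_e\nu[\mu g]$. Hence $\sim_e$ answers the moves of $K[\mu g]$.

*Proof of $(Z_{e+1})$.* Let $\Theta=A(\Theta_1,\dots,\Theta_m)$ be small, with $\Theta\sim\mu w$. By our assumption $|\mu|>d$, so $\mu=\beta\mu'$ with $|\beta|=d$. In particular $A\ne\#$.

The answers to the shortest sink paths of $A$ are instances of paths from $\beta x$. They give words $\gamma_i$ with $\Theta_i\sim\gamma_i[\mu'w]$, and so the schema $(A(\vec\gamma),\beta x)$ holds at $\mu'w$. We have $\Theta_i\sim_e\gamma_i[\mu'g]$. This is immediate if $\gamma_i$ is closed, and otherwise it follows from $(Z_e)$, because $\Theta_i$ is small. By Proposition 2.3(1) and $(C_{e+1})$,
$$\Theta\sim_{e+1}A(\gamma_1[\mu'g],\dots,\gamma_m[\mu'g])\sim_{e+1}\beta\mu'g.$$

This completes the induction. Taking $g=\#$ and $\mu$ empty shows that the schemas holding at $w$ are generic.

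Finally, suppose that $\mu w\sim\Theta$ for a small $\Theta$. Taking $g=\#$ and $g=\bot$ gives $\mu\#\sim\Theta\sim\mu\bot$. This is impossible, since only $\mu\#$ can eventually perform $\sharp$. ∎

We use this lemma to represent stacks succinctly. A closed term is *tame* if it is obtained from small terms by finitely many applications of nonterminals. Its *depth* is $0$ if it is small, and otherwise one more than the maximal depth of its arguments. The depth is at most the size. Subterms and successors of tame terms are tame.

Let $w$ be anchored, and choose $\mu$ by Lemma 5.5(1). The word $\mu w$ reaches $w$ in at most $d^2$ steps. By answering this path from the small term, we obtain a tame term $\ulcorner w\urcorner\sim w$ of size at most $\kappa+nd^2\le2\kappa$. We fix one such term for each anchored $w$, taking $\ulcorner w\urcorner=w$ if $w$ is small.

Constant letters are anchored, and suffixes of anchored words are anchored. Thus every closed word can be written $w=\mu w_0$, where $w_0$ is its longest anchored suffix. We define
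$$\mathrm{exc}(w)=|\mu|,\qquad\widehat w=\mu\ulcorner w_0\urcorner .$$
The term $\widehat w$ has size at most $\mathrm{exc}(w)+2\kappa$. A transition either replaces the first letter of a word by at most $n$ letters, or leads to a small word. It therefore increases $\mathrm{exc}$ by at most $n$.

**Definition 5.6.** The set $R_0$ consists of the equations $s\doteq t$ between tame terms of size at most $3\kappa$ such that $s\sim t\sim w$ for some closed word $w$ with $\mathrm{exc}(w)\le d$.

**Lemma 5.7.** Let $t$ be tame of size at most $3\kappa+n$, and let $w$ be a closed word with $t\sim w$ and $\mathrm{exc}(w)+nd\cdot\mathrm{depth}(t)\le\Delta$. Then $R_0\vdash t\doteq\widehat w$.

*Proof.* We first observe that, for every prefix $\mu$ and closed word $v$:

$(\ddagger)$ if $|\mu|\le\ell$ and $\mathrm{exc}(v)\le\Delta$, then $R_0\vdash\mu\widehat v\doteq\widehat{\mu v}$.

Indeed, consider one letter $X$. If $Xv$ is not anchored, then $\widehat{Xv}=X\widehat v$. If it is anchored, then so is $v$, and $X\ulcorner v\urcorner\doteq\ulcorner Xv\urcorner$ belongs to $R_0$. Iterating this with the congruence rule gives $(\ddagger)$, using terms of size at most $\ell+\Delta+2\kappa$.

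We now use induction on the depth of $t$. If $t$ is small, then $w$ is anchored and $t\doteq\ulcorner w\urcorner$ belongs to $R_0$.

Otherwise let $t=A(t_1,\dots,t_m)$. Answering the shortest sink paths gives words $w_i\sim t_i$ with $\mathrm{exc}(w_i)\le\mathrm{exc}(w)+nd$. By induction and congruence,
$$R_0\vdash t\doteq A(\widehat{w_1},\dots,\widehat{w_m}).$$

Suppose that $w$ has fewer than $d$ unary letters. Then $w$ and the $w_i$ have size at most $\ell$, so $\widehat w=w$ and $\widehat{w_i}=w_i$. The equation $A(w_1,\dots,w_m)\doteq w$ belongs to $R_0$, and we are done.

Suppose now that $w=\beta v$ with $|\beta|=d$. Then $w_i=\gamma_i[v]$, where $K=(A(\vec\gamma),\beta x)$ is a schema that holds at $v$. We can derive $\widehat{w_i}\doteq\gamma_i[\widehat v]$, by $(\ddagger)$ if $\gamma_i$ is open and by reflexivity if it is closed. We can also derive $\beta\widehat v\doteq\widehat w$ by $(\ddagger)$. It remains to derive $K[\widehat v]$.

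- If $v$ is anchored, then $K[\widehat v]$ belongs to $R_0$. Indeed, its sides are tame, have size at most $1+n\ell+2\kappa\le3\kappa$, and are bisimilar to $\beta v$, where $\mathrm{exc}(\beta v)\le d$.
- Otherwise $K$ is generic by Lemma 5.5(2). Then $K[\#]$ belongs to $R_0$, and $K[\widehat v]$ follows by instantiation.

Apart from $t$ and the terms in $(\ddagger)$, the terms used have size at most $1+n(\Delta+2\kappa)$ or $1+n\ell+\Delta+2\kappa$. All these sizes are at most $N$. ∎

**Theorem 5.8.** If $s_0\sim\alpha_0$, then $s_0\doteq\alpha_0$ belongs to a cyclic proof.

*Proof.* Both terms are small, so the equation belongs to $R_0$. We show that $R_0$ is a cyclic proof.

Let $s\doteq t$ belong to $R_0$, with $s\sim t\sim w$ and $\mathrm{exc}(w)\le d$. A move of $s$ or $t$, together with its answers, gives successors $s'\sim t'\sim w'$. The terms $s'$ and $t'$ are tame, with size and depth at most $3\kappa+n$. Moreover $\mathrm{exc}(w')\le d+n$. Lemma 5.7 derives $s'\doteq\widehat{w'}$ and $t'\doteq\widehat{w'}$, and hence $s'\doteq t'$. ∎

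### 5.3. Termination and Complexity

**Theorem 5.9.** Bisimilarity between a term of a first-order grammar and a BPA process is decidable in time $2^{(nd)^{O(1)}}$, up to a factor polynomial in the size of the instance. In particular, bisimilarity between pushdown processes and BPA processes is in 2-EXPTIME.

*Proof.* The procedure is correct by Theorems 5.1 and 5.8. There are $M=2^{O(nN\log N)}$ closed terms of size at most $N$.

The equations derivable from a set are computed by saturation, in at most $M^2$ rounds. In each round, an equation is tested by inspecting its arguments for congruence, and by enumerating the premises and the substituted term for the other rules. This takes time polynomial in $M$. The procedure makes at most $M^2$ deletions.

Finally, $N$ is polynomial in $n$ and $d$, and $d\le(n+1)^n$ by Proposition 2.2. ∎

## 6. The Normed Case

We now assume that the BPA system is normed. The constant $\#$ is no longer used, and *word* means closed word.

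**Assumption 6.1.** The constant $\bot$ occurs in no rule, every other nonterminal has a rule, and $s_0$ has the form $I(\bot)$.

This can be ensured in polynomial time, by changing only the grammar of $s_0$.

1. For each subterm $u=A(\vec u)$ of $s_0$, introduce a constant $\langle u\rangle$, with a rule $\langle u\rangle\xrightarrow{a}E[\langle u_1\rangle,\dots,\langle u_m\rangle]$ for each rule $A(\vec x)\xrightarrow{a}E$. Replace $s_0$ by $\langle s_0\rangle$.
2. Give every nonterminal that has a rule an extra argument $z$, which is initially $\bot$ and is passed on unchanged. Replace by $z$ every subterm whose root has no rule.
3. Restore Assumption 2.1.

The resulting term is $I(\bot)$, or $\bot$, or a constant that cannot reach $\bot$. The last two cases are trivial. From now on $n$ refers to the transformed instance.

### 6.1. An Approximation of Bisimilarity

The *norm* $\|t\|$ is the length of a shortest path from $t$ to $\bot$, or $\infty$ if there is none. Bisimilar terms have equal norms, since $\bot$ is the only closed term without moves. We write $t\Rightarrow_kt'$ if $t$ reaches $t'$ in $k\ge0$ steps, each of which decreases a finite norm. We then call $t'$ a *reduct* of $t$. Since $\bot$ behaves like a variable, Proposition 2.2 shows that every reduct of $t$ has size at most $\mathrm{size}(t)+n^2$.

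The *product* $t\cdot u$ is obtained by replacing $\bot$ with $u$ in $t$. It is associative, it adds norms, and on words it is concatenation.

Let $s\approx_0t$ mean $\|s\|=\|t\|$. Let $s\approx_{j+1}t$ mean that the following hold:

- $\|s\|=\|t\|$;
- $\approx_j$ answers the moves of $(s,t)$;
- for every $k$ and every $s\Rightarrow_ks'$ there is $t\Rightarrow_kt'$ with $s'\approx_jt'$, and conversely.

These equivalences form a decreasing sequence, and ${\sim}\subseteq{\approx_j}\subseteq{\sim_j}$. Their intersection is thus $\sim$, so the first two items below also hold for $\sim$.

**Proposition 6.2.**

1. If $t_i\approx_ju_i$ for all $i$, then $E[\vec t\,]\approx_jE[\vec u]$.
2. If $\|u\|<\infty$, then $s\approx_jt$ if and only if $s\cdot u\approx_jt\cdot u$.
3. The relation $s\approx_jt$ can be tested in space polynomial in $j$ and in the sizes of $s$, $t$ and the grammar.

*Proof.* Items 1 and 2 are proved by induction on $j$.

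For Item 1, the norm of $F[\vec t\,]$ depends only on $F$ and on the norms of the $t_i$, for every $F$. We may assume that $E$ is not a variable. A move, or a norm-decreasing path, that is an instance of a path from $E$ is answered by the other instance of that path. A norm-decreasing path that goes through some $t_i$ is answered by the same path up to $u_i$, and then by using the hypothesis on $t_i$ and $u_i$.

For Item 2, either side of the equivalence implies $\|s\|=\|t\|$, and the case $s=t=\bot$ is trivial. Otherwise the successors of $s\cdot u$ are the terms $s'\cdot u$ with $s'$ a successor of $s$. The same holds for $\Rightarrow_k$ when $k\le\|s\|$. For larger $k$, the terms $s\cdot u$ and $t\cdot u$ have the same reducts.

For Item 3, a norm is the weight of a shortest path in the graph of the term, where the edges are weighted by the lengths of the shortest sink paths. It is thus computable in polynomial time. The relation $\Rightarrow_k$ is tested by guessing the steps, with a binary counter, so it is in PSPACE by Savitch's theorem. We evaluate the definition of $\approx_j$ recursively, enumerating the values of $k$ and the candidate terms. The recursion has depth $j$, and each level adds at most $n^2$ to the sizes. ∎

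Let $J=3n^2$, and write $\approx$ for $\approx_{J+1}$. The next lemma uses the pairs of variables that form the bases of [6].

**Lemma 6.3.** If $w,w'$ are words and $w\approx_Jw'$, then $w\sim w'$.

*Proof.* List the BPA variables $X_1,X_2,\dots$ by nondecreasing norm. For $p<q$, fix a word $\eta_{pq}$ with $X_q\Rightarrow_{\|X_p\|}\eta_{pq}$. Let $S_j$ be the set of pairs $(X_q,X_p\eta_{pq})$ that lie in $\approx_j$. These sets decrease and have fewer than $n^2$ elements. Hence $S_j=S_{j+3}$ for some $j\le J-3$. Let $\equiv$ be the least congruence for concatenation that contains $S_j$.

We claim that $w\approx_{j+2}w'$ implies $w\equiv w'$. Two distinct words of equal norm can be written, up to symmetry, as $w=uX_pv$ and $w'=uX_qv'$ with $p<q$.

Their only reducts after $\|u\|$ steps are $X_pv$ and $X_qv'$, so $X_pv\approx_{j+1}X_qv'$. The reduct $\eta_{pq}v'$ of the latter can only be answered by $v$, so $v\approx_j\eta_{pq}v'$. Therefore $X_qv'\approx_jX_p\eta_{pq}v'$. Cancelling $v'$ shows that $(X_q,X_p\eta_{pq})\in S_j=S_{j+3}$.

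The word $w''=uX_p\eta_{pq}v'$ thus satisfies $w''\equiv w'$ and $w''\approx_{j+2}w$. It shares a longer prefix with $w$ than $w'$ does. Repeating this step proves the claim.

The pairs of $S_j$ lie in $\approx_{j+3}$, so by the claim $\equiv$ answers their moves. Each $\sim_e$ is a congruence for concatenation, because $\bot$ is the only word without moves. Hence $S_j\subseteq{\sim_e}$ implies ${\equiv}\subseteq{\sim_e}$, which implies $S_j\subseteq{\sim_{e+1}}$. We conclude that ${\equiv}\subseteq{\sim}$, and the lemma follows from the claim. ∎

### 6.2. Compressing the Arguments

The words that describe the arguments of a nonterminal may be exponentially long, even after their common suffix is removed. We show that they can be replaced by terms of polynomial size. These terms may be infinite, and they mix the nonterminals of both systems.

We use the unique decomposition theorem for normed BPA [6]: there is a set of variables, called *primes*, such that every word is bisimilar to exactly one word of primes. If a term is bisimilar to a word, we call this word of primes its *value*. If a term has value $Pv$, with $P$ prime, then each of its successors has a value $\eta v$, where $\eta$ is the value of the right-hand side of a rule of $P$.

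**Lemma 6.4.** Let $w_1,\dots,w_m$ be words and $A\ne\bot$, and assume that $A(\vec w)$ is bisimilar to a word. There are a word $\zeta$ and closed terms $H_i$ such that:

- $w_i\sim H_i\cdot\zeta$ for all $i$;
- $A(\vec H)$ and all the $H_i$ are bisimilar to words;
- $A(\vec H)$ has size at most $7n^4$.

*Proof.* Let $\zeta$ be the longest common suffix of the values of $A(\vec w),w_1,\dots,w_m$. Write these values as $\beta\zeta,\gamma_1\zeta,\dots,\gamma_m\zeta$. Cancelling $\zeta$ gives $A(\vec\gamma)\sim\beta$. It suffices to find terms $H_i\sim\gamma_i$ within the size bound.

For each $i$, fix a shortest $(A,i)$-sink path, and call the terms on these paths *path terms*. For every path term $a$, the term $a[\vec\gamma]$ is reachable from $A(\vec\gamma)$ and so has a value, which we call the value of $a$.

A *fragment* is the value of a reduct of a BPA variable or of the right-hand side of a BPA rule. Each fragment is bisimilar to a word with at most $n+n^2$ unary letters. A suffix of a fragment is again a fragment.

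A word of primes is *expressible* if it is empty, or is the value of $r[\vec\gamma]$ for a finite term $r$ with at most $2n^2$ non-variable subterms. We prove three claims.

*(a) Every suffix $v$ of $\beta$ is expressible.* Assume that $v$ is not empty. By the choice of $\zeta$, there is an $i$ such that $v$ is not a suffix of $\gamma_i$. Along the $i$-th sink path, the value goes from $\beta$ to $\gamma_i$, and each step preserves all proper suffixes of the current value. Hence some path term has value exactly $v$. By Proposition 2.2, $v$ is expressible.

*(b) If a path term $a$ has value $Pv$ and $v$ is not expressible, then $\gamma_p=\rho v$ for some index $p$ and some fragment $\rho$.* There is a norm-decreasing path of length $\|P\|$ from $a[\vec\gamma]$ to a term of value $v$. It extends to a shortest path to $\bot$, which begins with an instance of a shortest path from $a$ to some variable $x_p$.

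If $x_p$ were not reached in fewer than $\|P\|$ steps, then $v$ would be the value of $r[\vec\gamma]$ for a term $r$ on the latter path. By Proposition 2.2, $v$ would be expressible. Hence $\gamma_p$ is reached in fewer than $\|P\|$ norm-decreasing steps, and its value is $\rho v$, where $\rho$ is the value of a reduct of $P$.

*(c) Every nonempty $\gamma_i$ has the form $\pi v$, where $v$ is expressible and $\pi$ is a nonempty product of at most $2m+1$ fragments.* If $\gamma_i$ is a suffix of $\beta$, take its first prime as $\pi$ and use (a).

Otherwise let $v_0=\gamma_i$. We construct words $v_1,v_2,\dots$, each a suffix of a value on the $i$-th sink path. Assume that $v_{k-1}$ is not a suffix of $\beta$, and consider the first value on that path of which it is a suffix. This value is produced by a step from $Pu$ to $\eta u$, and $v_{k-1}$ is not a suffix of $u$. We set $v_k=u$. Then $v_{k-1}=\eta_kv_k$ for a nonempty fragment $\eta_k$, and $Pv_k$ is the value of a path term.

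The lengths decrease, so by (a) there is a least $h\ge1$ such that $v_h$ is expressible. For $0<k<h$, Claim (b) gives $\gamma_{p(k)}=\rho_kv_k$ with $\rho_k$ a fragment. Suppose that $k<k'<h$ and $p(k)=p(k')$. Then $\rho_kv_k=\rho_{k'}v_{k'}$, so $v_k=\sigma v_{k'}$ for a suffix $\sigma$ of $\rho_{k'}$. This $\sigma$ is a fragment.

We now go from $v_0$ to $v_h$. First remove $\eta_1$. From $v_k$ with $0<k<h$, jump to the last $v_{k'}$ with $k'<h$ and $p(k')=p(k)$, and then to $v_{k'+1}$. This removes at most two fragments, and the index $p(k)$ does not occur again. At most $2m+1$ fragments are removed in total, which proves (c).

By (c), each nonempty $\gamma_i$ satisfies $\gamma_i\sim G_i[\vec\gamma]$, where $G_i$ is a nonempty prefix of at most $(2n+1)(n+n^2)$ letters applied to a term with at most $2n^2$ non-variable subterms. If $\gamma_i$ is empty, take $G_i=\bot$. No $G_i$ is a variable, and each has at most $6n^3$ non-variable subterms. Proposition 2.3(2) yields terms $H_i\sim\gamma_i$ such that $A(\vec H)$ has size at most $6n^4+1$. ∎

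### 6.3. The Algorithm

A closed term $t$ is *decomposable* if $t=\bot$, or if there are a BPA variable $X$ and a decomposable term $t'$ with $t\Rightarrow_{\|X\|}t'$ and $t\approx X\cdot t'$. By induction on the norm, a term that is bisimilar to a word is decomposable. By Proposition 6.2(1), a decomposable term is related by $\approx$ to some word.

**Definition 6.5.** A *descriptor* is a closed term $A(\vec H)\ne\bot$ of size at most $7n^4$ such that $A(\vec H)$ and all the $H_i$ are decomposable. It has finite norm, so $A$ is not a constant. A term $A(\vec s\,)$ *matches* it if $s_1$ has a reduct $z$ such that $s_i\approx_JH_i\cdot z$ for all $i$.

The *obligations* of $A(\vec H)$ are the terms $F[\vec H]$, where $F$ is a non-variable subterm of the right-hand side of a rule of $A$. The *successors* of a descriptor are the descriptors matched by its obligations. A descriptor is *blocked* if one of its obligations matches no descriptor.

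**Proposition 6.6.** Let $A(\vec H)$ be a descriptor. Assume that $H_i\approx\gamma_i$ and $s_i\approx w_i$ for words $\gamma_i$ and $w_i$. Then $A(\vec s\,)$ matches $A(\vec H)$ if and only if there is a word $\zeta$ with $w_i\sim\gamma_i\zeta$ for all $i$. In that case $s_i\approx H_i\cdot\zeta$ for all $i$.

*Proof.* Let $z$ be a reduct witnessing the match. Since $s_1\approx w_1$, there is a word $\zeta$ with $z\approx_J\zeta$. Then $w_i\approx_J\gamma_i\zeta$, and so $w_i\sim\gamma_i\zeta$ by Lemma 6.3.

Conversely, if $w_i\sim\gamma_i\zeta$ for all $i$, then $s_i\approx H_i\cdot\zeta$. Since $s_1\approx\gamma_1\zeta$ and $\zeta$ is a reduct of $\gamma_1\zeta$, the term $s_1$ has a reduct $z\approx_J\zeta$. This reduct witnesses the match. ∎

**Lemma 6.7.** Assume that $s_0\approx\alpha_0$, that $s_0$ is a descriptor, and that no blocked descriptor is reachable from $s_0$ by taking successors. Then $s_0\sim\alpha_0$.

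*Proof.* Let $A(\vec H)$ be a reachable descriptor, and let $F$ be a subterm of the right-hand side of a rule of $A$. We show by induction on $F$ that $F[\vec H]$ is related by $\approx$ to a word. This holds for variables, because the $H_i$ are decomposable. If $F=B(F_1,\dots,F_k)$, then $F[\vec H]$ matches a reachable descriptor $B(\vec H')$. By induction and Proposition 6.6, there is a word $\zeta'$ such that
$$F_j[\vec H]\approx H'_j\cdot\zeta'\quad\text{for all }j.\tag{$*$}$$
Thus $F[\vec H]\approx B(\vec H')\cdot\zeta'$, and the latter term is related by $\approx$ to a word.

Call $A(\vec t\,)$ *covered* if there are a reachable descriptor $A(\vec H)$ and a word $\zeta$ with $t_i\approx H_i\cdot\zeta$ for all $i$. We claim that in every term reachable from $s_0$ by transitions, all subterms other than $\bot$ are covered.

This holds for $s_0=I(\bot)$. A transition from a covered term $A(\vec t\,)$ creates only subterms $F[\vec t\,]$ with $F=B(F_1,\dots,F_k)$ as above. As $F$ does not contain $\bot$, $(*)$ gives
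$$F_j[\vec t\,]\approx F_j[\vec H]\cdot\zeta\approx H'_j\cdot\zeta'\zeta,$$
so these subterms are covered too. In particular, every term reachable from $s_0$ is related by $\approx$ to a word.

Finally, consider the pairs $(s,w)$ where $s$ is reachable from $s_0$, $w$ is a word and $s\approx w$. A move of either side can be answered so that the resulting pair satisfies $s'\approx_Jw'$. We also have $s'\approx w''$ for some word $w''$. Then $w'\approx_Jw''$, so $w'\sim w''$ by Lemma 6.3, and hence $s'\approx w'$. These pairs therefore form a bisimulation, which contains $(s_0,\alpha_0)$. ∎

**Lemma 6.8.** If $s_0\sim\alpha_0$, then the assumptions of Lemma 6.7 hold.

*Proof.* The first two assumptions are immediate. Call a descriptor $A(\vec H)$ *correct* if there are words $\gamma_i\approx H_i$ such that $A(\vec\gamma)$ is bisimilar to a word. The descriptor $s_0$ is correct. We show that a correct descriptor is not blocked and has only correct successors.

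Let $F[\vec H]$ be an obligation of a correct descriptor $A(\vec H)$, with $F=B(F_1,\dots,F_k)$. The terms $F[\vec\gamma]$ and $F_j[\vec\gamma]$ are reachable from $A(\vec\gamma)$, so they are bisimilar to words $w$ and $w_j$. We have $B(\vec w)\sim w$ and $F_j[\vec H]\approx w_j$. Lemma 6.4, applied to $B(\vec w)$, provides a descriptor. By Proposition 6.6, $F[\vec H]$ matches it.

Now let $B(\vec H')$ be any descriptor matched by $F[\vec H]$. Choose words $\gamma'_j\approx H'_j$ and $\beta'\approx B(\vec H')$. By Proposition 6.6, there is a word $\zeta$ with $w_j\sim\gamma'_j\zeta$ for all $j$. Hence
$$\beta'\zeta\approx B(\vec\gamma')\cdot\zeta\sim B(\vec w)\sim w.$$
Lemma 6.3 gives $\beta'\zeta\sim w$, so $B(\vec\gamma')\cdot\zeta\sim\beta'\zeta$. Cancelling $\zeta$ yields $B(\vec\gamma')\sim\beta'$. Thus $B(\vec H')$ is correct. ∎

**Theorem 6.9.** Bisimilarity between a pushdown process, or a term of a first-order grammar, and a normed BPA process is PSPACE-complete.

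*Proof.* The lower bound is Proposition 3.1. Its reduction also applies directly to pushdown automata, by adding a bottom-of-stack symbol and letting $c$ lead to a new control state without rules. For the upper bound, by Lemmas 6.7 and 6.8, it suffices to test the assumptions of Lemma 6.7.

By Proposition 6.2(3), the relations $\approx_J$ and $\approx$ are in PSPACE. Decomposability of $t$ is tested by guessing the successive variables and reducts. These are all reducts of $t$, so their size is at most $\mathrm{size}(t)+n^2$, and only two need to be stored at a time.

Descriptors and obligations have polynomial size. By enumeration, we can therefore test in polynomial space whether a term is a descriptor, whether one descriptor is a successor of another, and whether a descriptor is blocked. A path to a blocked descriptor can then be guessed in polynomial space. We conclude by Savitch's theorem and the closure of PSPACE under complement. ∎

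## 7. Conclusion

Bisimilarity of pushdown processes drops from Ackermannian to doubly exponential complexity as soon as one of the two processes is context-free. If that process is also normed, the problem is PSPACE-complete, exactly as for finite-state specifications.

For unnormed specifications, the exact complexity remains undetermined between EXPTIME and 2-EXPTIME. The proof of Lemma 6.4 does not extend to that case, because the answer to a terminating path of a BPA variable need no longer be a shortest path. It would also be interesting to know whether the problem is polynomial when both processes are deterministic.
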